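\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{conjecture}{Conjecture}

\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A short proof of Last's conjecture]{A short proof of Denisov's
theorem on Last's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Denisov's theorem that a decaying potential
of square-summable $q$-variation preserves the absolutely continuous
spectrum. The proof combines a one-step inequality for solutions with
Cauchy's theorem on a half-disc.
\end{abstract}
\maketitle

Let $v=\{v_n\}_{n\geq 1}$ be a bounded real sequence and let
\[
J=\left[
\begin{array}{cccc}
v_1 & 1 & 0 & \ldots\\
1 & v_2 & 1 & \ldots\\
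0 & 1 & v_3 & \ldots\\
\ldots & \ldots & \ldots & \ldots
\end{array}\right]
\]
be the corresponding discrete Schr\"odinger operator. Write
$\sigma_{ac}(J)$ for its absolutely continuous (a.c.) spectrum.
Y.~Last \cite{last} made the following conjecture.

\begin{conjecture}
If, for some integer $q\geq 1$,
\begin{equation}\label{hyp}
v_n\to 0\qquad\text{and}\qquad
\sum_{n=1}^\infty |v_{n+q}-v_n|^2<\infty,
\end{equation}
then $\sigma_{ac}(J)=[-2,2]$.
\end{conjecture}

S.~Denisov \cite{den} proved this by showing that the logarithm of the
spectral density is locally integrable in $(-2,2)$ away from the points
$2\cos(\pi j/q)$. We obtain both conclusions by a shorter argument,
which treats all $q$ at once. Section~1 proves two estimates for a
solution written in the eigenbases of the $q$-step transfer matrices.
Section~2 combines them by one contour integration and deduces the
theorem. The Appendix gives the standard passage from transfer matrices
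to the spectral measure. Apart from textbook facts, the only result we
quote is Carmona's formula, which holds for every bounded potential.

Deift and Killip \cite{dk} had settled the case $v\in\ell^2$, and Kupin
\cite{kup} the case $q=1$ with $v\in\ell^p$ for some $p<\infty$.
Denisov's theorem was extended by Kaluzhny and Shamis \cite{ksh}, Lukic
\cite{luk}, and Last and Lukic \cite{ll}. These papers contain the only
other proofs for general $q$ that we know, and they follow the method
of \cite{den}. That method has three main parts: an asymptotic
integration theorem for almost diagonal systems
\cite[Theorem~2.1]{den}, estimates for products of their diagonal
entries at complex energies \cite[Theorem~2.2]{den}, and harmonic
measure estimates on thin triangles \cite[Appendix]{den}. None of the
three is needed here. The reason is that the ratio of two consecutive
values of a suitable solution stays in the upper half-plane. The ratio
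of its two eigenbasis coordinates is therefore bounded a priori, and it
obeys a scalar linear inequality.

From \cite{den} we keep the diagonalization over blocks of length $q$
and the use of complex energies near an interval, an idea that goes
back to Killip \cite{kil}. Detecting a.c.\ spectrum through logarithmic
integrals is due to \cite{dk}, and the semicontinuity argument to
Killip and Simon \cite{ks}. Lemma~\ref{step} is modeled on the Szeg\H o
recursion as it is used in proofs of Szeg\H o's theorem
\cite[Chapter~2]{opuc}. Contraction of the upper half-plane by transfer
matrices, which underlies Lemma~\ref{ltwo}, was applied to a.c.\
spectrum by Froese, Hasler and Spitzer \cite{fhs}. A polynomial weight
vanishing at the ends of a contour is a classical device.

Throughout, $z=x+iy$. The spectral measure of $J$ for the vector
$(1,0,0,\ldots)$ is $\rho$, and $\rho'$ is the density of its a.c.\
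part. Vectors carry the Euclidean norm and matrices the operator norm.
Positive constants $C$ may depend on $v$, $q$ and the point $x_0$ fixed
below, but never on $n$, $N$ or $z$.

\section{Floquet coordinates and a one-step inequality.}

Assume (\ref{hyp}), and fix $x_0=2\cos\theta$ with $0<\theta<\pi$ and
$\sin q\theta\neq 0$. If we multiply the equation
\begin{equation}\label{eq}
u_{j+1}+v_ju_j+u_{j-1}=zu_j
\end{equation}
by $\overline{u_j}$ and take imaginary parts, we get Green's identity
\begin{equation}\label{green}
\Im (u_{j+1}\overline{u_j})-\Im (u_j\overline{u_{j-1}})=y|u_j|^2 .
\end{equation}
For $s\in\mathbb C$ and $b=(b_1,\ldots,b_q)\in\mathbb C^q$, put
\[
A(z,s)=\begin{bmatrix} z-s&-1\\ 1&0\end{bmatrix},\qquad
T(z,b)=A(z,b_q)\cdots A(z,b_1).
\]
These matrices have determinant $1$. Let
$b^{(n)}=(v_{nq+1},\ldots,v_{nq+q})$ and $T_n(z)=T(z,b^{(n)})$. For a
solution of (\ref{eq}), the vectors $X_n=(u_{nq+1},u_{nq})^t$ satisfy
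$X_{n+1}=T_nX_n$.

\begin{lemma}\label{floq}
There are a disc $D=\{|z-x_0|\leq r\}$, a number $c\in(0,1)$, an index
$n_0$, and functions $\alpha_n,\lambda_n$, $n\geq n_0$, holomorphic
near $D$, such that the following holds on $D$, with
$\beta_n(z)=\overline{\alpha_n(\overline z)}$.
\begin{itemize}
\item[(a)] $\Im\alpha_n\geq c$ and $|\alpha_n|\leq 2$. Hence
$\Im\beta_n\leq -c$ and $|\beta_n|\leq 2$.
\item[(b)] The numbers
$\epsilon_n=\max_D|\alpha_n-\alpha_{n-1}|=\max_D|\beta_n-\beta_{n-1}|$,
$n>n_0$, satisfy $\sum\epsilon_n^2<\infty$ and $\epsilon_n\leq c^2/5$.
\item[(c)] $(\alpha_n,1)^t$ and $(\beta_n,1)^t$ are eigenvectors of
$T_n$ with eigenvalues $\lambda_n$ and $\lambda_n^{-1}$.
\item[(d)] $|\lambda_n|=1$ if $y=0$, and $|\lambda_n|^2\geq 1+cy$ if
$y>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $T(x_0,0)=A(x_0,0)^q$ has the eigenvector
$(e^{i\theta},1)^t$. Its eigenvalue $e^{iq\theta}$ is simple because
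$\sin q\theta\neq0$. So they extend to an eigenvector
$(\alpha(z,b),1)^t$ and an eigenvalue $\lambda(z,b)$ of $T(z,b)$ that
are holomorphic near $D\times B$, where $D$ is a small closed disc
centered at $x_0$ and $B\subset\mathbb C^q$ is a small closed ball
centered at $0$. We take $D$ and $B$ so small that
$\Im\alpha\geq c:=\frac12\sin\theta$ and $|\alpha|\leq 2$ on
$D\times B$.

For large $n$ we have $b^{(n)}\in B$, and we set
$\alpha_n=\alpha(\cdot,b^{(n)})$, $\lambda_n=\lambda(\cdot,b^{(n)})$.
Then (a) holds. Since $\alpha$ is Lipschitz on $D\times B$, we have
$\epsilon_n\leq C\|b^{(n)}-b^{(n-1)}\|$, so (\ref{hyp}) gives (b) if
$n_0$ is large.

The entries of $T_n$ are polynomials in $z$ with real coefficients, so
$(\beta_n,1)^t$ is also an eigenvector. By (a), it is independent of
$(\alpha_n,1)^t$. As $\det T_n=1$, this gives (c).

Finally, take the solution with $X_n=(\alpha_n,1)^t$, for which
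$X_{n+1}=\lambda_nX_n$, and sum (\ref{green}) over one block:
\[
(|\lambda_n|^2-1)\Im\alpha_n=y\sum_{j=nq+1}^{nq+q}|u_j|^2 .
\]
The sum is at least $|\alpha_n|^2\geq c\Im\alpha_n$, which gives (d).
\end{proof}

Let $D^+=D\cap\{y\geq0\}$ and $I=[x_0-r,x_0+r]$. From now on
$z\in D^+$, $n\geq n_0$, and $u$ is the solution of (\ref{eq}) with
\[
X_{n_0}=(i,1)^t .
\]
Each $u_j$ is a polynomial in $z$. By (\ref{green}),
$\Im(u_{nq+1}\overline{u_{nq}})\geq1$. Hence $u_{nq}\neq0$ and
\[
t_n=u_{nq+1}/u_{nq}\quad\text{satisfies}\quad \Im t_n>0 .
\]
Introduce the Floquet coordinates
\[
Z_n=u_{nq+1}-\beta_nu_{nq},\qquad Y_n=u_{nq+1}-\alpha_nu_{nq}
\]
and their ratio
\begin{equation}\label{deff}
f_n=\frac{Y_n}{Z_n}=F_n(t_n),\qquad\text{where}\quad
F_n(t)=\frac{t-\alpha_n}{t-\beta_n}
=1-\frac{\alpha_n-\beta_n}{t-\beta_n}.
\end{equation}
If $\Im t>0$, then $|t-\beta_n|\geq c$. So $Z_n\neq 0$ on $D^+$ and
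$f_n$ is holomorphic near $D^+$. For the same reason, the last
expression for $F_n$ shows that, whenever $\Im t>0$,
\begin{equation}\label{F}
|F_n(t)|\leq 5/c,\qquad
|F_{n+1}(t)-F_n(t)|\leq 6\epsilon_{n+1}/c^2 .
\end{equation}

The rows $(1,-\beta_n)$ and $(1,-\alpha_n)$ are left eigenvectors of
$T_n$ with eigenvalues $\lambda_n$ and $\lambda_n^{-1}$, as one sees by
testing on the basis in Lemma~\ref{floq}(c). Therefore, for $n>n_0$,
the relation $X_n=T_{n-1}X_{n-1}$ reads
\begin{equation}\label{rec}
u_{nq}(t_n-\beta_{n-1})=\lambda_{n-1}Z_{n-1},\qquad
u_{nq}(t_n-\alpha_{n-1})=\lambda_{n-1}^{-1}Y_{n-1}.
\end{equation}
We use (\ref{rec}) once above the real line and once on it.

\begin{lemma}\label{ltwo}
If $z\in D^+$, $y>0$ and $N>n_0$, then
\[
S:=\Bigl(\sum_{n=n_0}^N|f_n(z)|^2\Bigr)^{1/2}\leq \frac Cy .
\]
\end{lemma}

\begin{proof}
The quotient of the two identities (\ref{rec}) is
$F_{n-1}(t_n)=\lambda_{n-1}^{-2}f_{n-1}$. By (\ref{F}) and
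Lemma~\ref{floq}(d),
\[
|f_n|\leq \frac{|f_{n-1}|}{1+cy}+C\epsilon_n,\qquad n>n_0 .
\]
Since $|f_{n_0}|\leq 5/c$ and $\sum\epsilon_n^2<\infty$, the triangle
inequality in $\ell^2$ gives $S\leq (1+cy)^{-1}S+C$. The claim follows
because $y\leq r$.
\end{proof}

\begin{lemma}\label{step}
Put
\[
R_n=\frac{|Z_n|}{\sqrt{\Im\alpha_n}}\quad (n\geq n_0),\qquad
\gamma_n=\frac{\beta_n-\beta_{n-1}}{\alpha_n-\beta_{n-1}}\quad (n>n_0).
\]
Then $|1-\gamma_nf_n|\,R_n\leq R_{n-1}$ on $I$ for every $n>n_0$.
\end{lemma}

\begin{proof}
By (\ref{deff}), $(t_n-\beta_n)^{-1}=(1-f_n)/(\alpha_n-\beta_n)$. So
(\ref{rec}) gives
\[
\frac{\lambda_{n-1}Z_{n-1}}{Z_n}
=\frac{t_n-\beta_{n-1}}{t_n-\beta_n}
=1+\frac{(\beta_n-\beta_{n-1})(1-f_n)}{\alpha_n-\beta_n}
=\frac{\alpha_n-\beta_{n-1}}{\alpha_n-\beta_n}\,(1-\gamma_nf_n).
\]
On $I$ we have $|\lambda_{n-1}|=1$ and $\beta_k=\overline{\alpha_k}$
for all $k\geq n_0$. It remains to take absolute values and apply the
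inequality between the arithmetic and geometric means:
\[
\left|\frac{\alpha_n-\beta_{n-1}}{\alpha_n-\beta_n}\right|
\geq\frac{\Im\alpha_n+\Im\alpha_{n-1}}{2\Im\alpha_n}
\geq\sqrt{\frac{\Im\alpha_{n-1}}{\Im\alpha_n}} .\qedhere
\]
\end{proof}

\section{Entropy bound and Last's conjecture.}

We keep the assumptions and notation of Section~1. Let
$\Phi_m(z)=A(z,v_m)\cdots A(z,v_1)$. Since $\det\Phi_m=1$, we have
$\|\Phi_m\|\geq1$.

\begin{theorem}\label{ent}
For $I_0=[x_0-r/2,x_0+r/2]$,
\[
\sup_{N>n_0}\,\int_{I_0}\ln\|\Phi_{Nq}(x)\|\,dx<\infty .
\]
\end{theorem}

\begin{proof}
On $D^+$ we have $|\gamma_n|\leq\epsilon_n/(2c)\leq c/10$ and
$|f_n|\leq5/c$, so $|\gamma_nf_n|\leq1/2$. With the principal branch of
the logarithm, the function
\[
h_N=\sum_{n=n_0+1}^N\ln(1-\gamma_nf_n)
\]
is thus holomorphic near $D^+$. By the Cauchy--Schwarz inequality and
Lemma~\ref{ltwo},
\begin{equation}\label{above}
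|h_N(z)|\leq C\sum_{n=n_0+1}^N\epsilon_n|f_n(z)|\leq\frac Cy,
\qquad z\in D^+,\ y>0 .
\end{equation}

On $I$ the matrix $M=T_{N-1}\cdots T_{n_0}$ is real. So the length of
$X_N=M(i,1)^t$ equals the Hilbert--Schmidt norm of $M$, and
$\|\Phi_{Nq}\|=\|M\Phi_{n_0q}\|\leq C\|X_N\|$. Also
$\|X_N\|\leq CR_N$, because $|u_{Nq}|\leq|Z_N|/c$ and
$u_{Nq+1}=Z_N+\beta_Nu_{Nq}$. Since $R_{n_0}\leq C$, iterating
Lemma~\ref{step} gives
\begin{equation}\label{real}
0\leq\ln\|\Phi_{Nq}(x)\|\leq C-\Re h_N(x),\qquad x\in I .
\end{equation}

Let $w(z)=r^2-(z-x_0)^2$. Then $w\geq0$ on $I$ and $w\geq 3r^2/4$ on
$I_0$. On the semicircle
$\Gamma=\{x_0+re^{i\varphi}:0\leq\varphi\leq\pi\}$ we have
$|w|=r^2|1-e^{2i\varphi}|=2ry$, so $|wh_N|\leq C$ on $\Gamma$ by
(\ref{above}). Multiply (\ref{real}) by $w$, integrate over $I$, and
use Cauchy's theorem:
\[
\frac{3r^2}4\int_{I_0}\ln\|\Phi_{Nq}\|\,dx
\leq C+\Bigl|\int_Iwh_N\,dx\Bigr|
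=C+\Bigl|\int_\Gamma wh_N\,dz\Bigr|\leq C .\qedhere
\]
\end{proof}

The main theorem now follows.

\begin{theorem}[Denisov \cite{den}]\label{main}
If $v$ satisfies {\rm(\ref{hyp})} for some $q\geq1$, then
$\sigma_{ac}(J)=[-2,2]$. Moreover, $\rho'>0$ almost everywhere on
$[-2,2]$, and
\[
\int_K\ln\rho'(x)\,dx>-\infty
\]
for every compact set
$K\subset[-2,2]\setminus\{2\cos(\pi j/q):j=0,\ldots,q\}$.
\end{theorem}

\begin{proof}
Any point of $K$ can serve as $x_0$. By Theorem~\ref{ent} and
Lemma~\ref{semi} in the Appendix, it has a neighborhood on which the
negative part of $\ln\rho'$ is integrable. Finitely many of these
neighborhoods cover $K$, which proves the integral bound. Consequently
$\rho'>0$ almost everywhere on $[-2,2]$, and
$[-2,2]\subset\sigma_{ac}(J)$. In the other direction, $v_n\to0$ and
Weyl's theorem give $\sigma_{ac}(J)\subset\sigma_{ess}(J)=[-2,2]$.
\end{proof}

\noindent{\bf Remark.} In the proof of the integral bound, the decay of
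$v$ was used only to construct $\alpha_n$. Suppose instead that $v$ is
bounded, $v_{n+q}-v_n\in\ell^2$, and $\limsup_n|\tr T_n(x_0)|<2$ at a
real point $x_0$. Let $B$ be the closure of a sufficiently far tail of
the sequence $b^{(n)}$. On $\{x_0\}\times B$ the matrix $T$ is real and
$|\tr T|<2$, so its entry $T_{21}$ does not vanish. Then
\[
\alpha=\frac{T_{11}-T_{22}}{2T_{21}}
+i\sqrt{\frac{4-(\tr T)^2}{4T_{21}^2}},\qquad
\lambda=T_{21}\alpha+T_{22}
\]
(with the principal root) are holomorphic near the compact set
$\{x_0\}\times B$. This gives Lemma~\ref{floq} with $2$ and $c^2/5$
replaced by suitable constants, and the rest of the argument is
unchanged. So $\ln\rho'$ is integrable near $x_0$. For Schr\"odinger
operators, this is the extension due to Last and Lukic \cite{ll}.

\section{Appendix}

Here $v$ is any bounded real sequence. The orthonormal polynomials
$p_m$ of $\rho$ satisfy $(p_m,p_{m-1})^t=\Phi_m(1,0)^t$. Carmona's
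formula \cite{car}, in its version for Jacobi matrices
\cite[Theorem~2.1]{sim}, states that
\[
d\rho_m(x)=\frac{dx}{\pi\,(p_m(x)^2+p_{m-1}(x)^2)}
\]
are probability measures that converge weakly to $\rho$ as
$m\to\infty$. The next lemma is a form of the semicontinuity of entropy
from \cite{ks}, for which we include a direct proof.

\begin{lemma}\label{semi}
Let $\psi(s)=\max(0,-\ln s)$, with $\psi(0)=+\infty$. For every compact
interval $L\subset\mathbb R$,
\[
\int_L\psi(\rho'(x))\,dx\leq
\liminf_{m\to\infty}\int_L\ln\bigl(\pi\|\Phi_m(x)\|^2\bigr)\,dx .
\]
\end{lemma}

\begin{proof}
The function $\psi:[0,\infty)\to[0,\infty]$ is continuous, convex and
nonincreasing. Since $\|\Phi_m\|\geq1$, we have
$\psi(\rho_m')\leq\ln(\pi\|\Phi_m\|^2)$. Cut $L$ into $k$ closed
intervals $Q$ of equal length. Weak convergence gives
$\rho(Q)\geq\limsup_m\rho_m(Q)$, so by Jensen's inequality
\[
|Q|\,\psi\Bigl(\frac{\rho(Q)}{|Q|}\Bigr)
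\leq\liminf_{m\to\infty}|Q|\,\psi\Bigl(\frac{\rho_m(Q)}{|Q|}\Bigr)
\leq\liminf_{m\to\infty}\int_Q\ln\bigl(\pi\|\Phi_m\|^2\bigr)\,dx .
\]
Let $g_k$ equal $\rho(Q)/|Q|$ in the interior of each $Q$. Summing over
$Q$ bounds $\int_L\psi(g_k)\,dx$ by the right-hand side in the lemma.
By Lebesgue's differentiation theorem for measures, $g_k\to\rho'$
almost everywhere on $L$ as $k\to\infty$. Fatou's lemma completes the
proof.
\end{proof}

\end{document}
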